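\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cK}{{\cal K}}

\begin{document}
\begin{center}
{\Large\bf On the undecidability of renormalizability in\\[1mm]
perturbative quantum field theories}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that no algorithm decides from a Lagrangian whether its perturbation
theory is renormalizable, or whether it is finite. We prove this for quartic
matrix field theories in four dimensions in the planar limit, and for
two-dimensional theories of finitely many fields with exponential
interactions. For real planar theories with monomial interactions we find that
the required counterterms are governed by the relations of a finitely presented
group.
\end{abstract}

\section{Introduction}
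Kreimer \cite{K} discovered that the subtractions of renormalization theory are
organized by a Hopf algebra. The divergent graphs without subdivergences, the
primitive graphs, serve as letters. Every divergent graph is resolved into words
in these letters, and counterterms are obtained from the antipode. At a fixed
loop order this makes renormalization a finite procedure. The primitive graphs
were singled out in \cite{K} as the part which remained to be understood.

The first questions one asks about a theory concern all loop orders at once. Is
it finite? If not, which counterterms does it need? Low orders can mislead. Pure
gravity is finite on shell at one loop and diverges at two \cite{GS}, and the
corresponding question for maximal supergravity has been pursued to five loops
\cite{Bern}. One would like a criterion which can be read off from the
Lagrangian, or at least a loop order beyond which no new divergence can appear.
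We will see that in general there is neither.

Let us describe our main class of theories. Let $\cX$ be a finite set of letters
with an involution $x\mapsto\bar x$, which may have fixed points. To each letter
belongs an $N\times N$ matrix field $X_x$ on Euclidean ${\bf R}^4$, with
$X_x^\dagger=X_{\bar x}$. For a word $w=x_1\cdots x_k$ we write
$X_w=X_{x_1}\cdots X_{x_k}$ and $\bar w=\bar x_k\cdots\bar x_1$. A set $R$ of
words of length four, taken up to cyclic rotation, defines the Lagrangian
\begin{equation}\label{L}
{\cal L}_R=N\tr\Big[\frac12\sum_{x\in\cX}
\big(\partial_\mu X_x\partial_\mu X_{\bar x}+m^2X_xX_{\bar x}\big)
+\sum_{r\in R}g_rX_r\Big]
\end{equation}
with $m>0$ and independent couplings $g_r$. We call $R$ {\em real} if it is
closed under $r\mapsto\bar r$ and contains all words $x\bar xy\bar y$. The
couplings can then be chosen so that the action is real and bounded below.

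In the planar limit \cite{tH2} each word $w$ of length two or four has a
single-trace counterterm $Z_w$. We call the theory {\em renormalizable} if
$Z_w=0$ unless $w\in R$ or $w=x\bar x$, so that no new single-trace term has to
be added to (\ref{L}). We call it {\em finite} if all $Z_w$ vanish. This is the
sense in which the fishnet theory of \cite{GK} is finite. Double-trace
counterterms are not counted.

We will establish the following.
\begin{itemize}
\item A real theory is renormalizable if and only if the group
\begin{equation}\label{group}
\Gamma_R=\langle\,\cX\mid x\bar x=1\ (x\in\cX),\ r=1\ (r\in R)\,\rangle
\end{equation}
has no relations of length two or four besides the defining ones
(Theorem~\ref{crit}).
\item For two-dimensional theories of finitely many scalar fields with
exponential interactions, it is undecidable whether no counterterm or infinitely
many independent counterterms are needed (Theorem~\ref{toy}). No large $N$ limit
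is involved here.
\item It is undecidable whether a real theory (\ref{L}) is renormalizable
(Theorem~\ref{ren}).
\item It is undecidable whether a theory (\ref{L}), not necessarily real, is
finite (Theorem~\ref{fin}).
\end{itemize}

A one-loop example shows where the group comes from. Join the vertices $abcd$
and $\bar d\bar cef$ by the two propagators $c$ and $d$. The resulting bubble
diverges and calls for the counterterm $\tr X_aX_bX_eX_f$. At the same time it
is a proof that $abcd=1$ and $\bar d\bar cef=1$ imply $abef=1$. Longer proofs
are graphs with more loops. We will find that a shortest proof of a new relation
is a primitive graph, and that its divergence cannot be cancelled.

Let us place this among earlier work. That planar diagrams express the
consequences of group relations is van Kampen's lemma \cite{vK}. Jones, who
credits Casson with the connection, used it to show that the dimension of a
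planar subalgebra cannot be computed \cite[\S2.7]{Jones}. This is the closest
precursor of Theorem~\ref{ren}, and our Lemma~\ref{vk} is not new. Selection
rules from non-abelian groups which are broken as the loop order grows appear in
\cite{KTZ}. Undecidability is known in physics for non-perturbative questions,
notably the spectral gap \cite{CPW} and supersymmetry breaking \cite{Tach}. We
know of no earlier result of this kind on ultraviolet divergences.

Our results have limits. Theorems~\ref{ren} and~\ref{fin} need the planar limit,
and the actions in Theorems~\ref{toy} and~\ref{fin} are not real. We do not
settle the case of a real polynomial Lagrangian in finitely many fields, and we
make no claim about any particular theory of gravity.

The paper is arranged as follows. We first translate planar Feynman diagrams
into relations. Then we use the Hopf algebra to exclude cancellations between
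diagrams. We next treat the two-dimensional model, where strictly nested
divergences suffice, and after that the four-dimensional theories. We close with
some consequences.

\section{Feynman diagrams as relations}
A {\em disc graph} is a connected four-valent graph with at least one vertex and
at least one external leg, drawn without crossings in a disc, with its legs
ending on the rim. Its half-edges carry letters. The two halves of an internal
edge carry $x$ and $\bar x$, and the letters at each vertex, read
counterclockwise, form a word in $R$. The letters on the legs, read
counterclockwise, form the {\em boundary word}. The number of legs is even.

At leading order in $N$, the single-trace parts of the connected Green functions
are sums over disc graphs \cite{tH2}. Accordingly,
\begin{equation}\label{Zw}
Z_w=\sum_G c(G)\prod_{v\in G}(-g_{r(v)})\;Z(G).
\end{equation}
The sum is over the one-particle irreducible (1PI) disc graphs with at least one
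loop and boundary word $w$. Here $c(G)>0$ is a combinatorial factor, $r(v)$ is
the word at the vertex $v$, and $Z(G)$ is the overall counterterm of the
underlying scalar graph in minimal subtraction, $D=4-2\epsilon$.

\begin{lemma}\label{vk}
The boundary word of a disc graph is trivial in $\Gamma_R$. If $R$ is real,
every nonempty word which is trivial in $\Gamma_R$ is a boundary word.
\end{lemma}
\begin{proof}
Contracting an edge between two different vertices with words $ux$ and
$\bar xv$ gives a vertex with word $uv$, which is trivial if the first two are.
After contracting a spanning tree we have a single vertex. The remaining edges
do not cross and enclose no leg. Their letters therefore cancel in pairs, from
the innermost outwards, and the boundary word is left.

Now let $R$ be real. We can change a boundary word in three ways. We can delete
a factor $y\bar y$ by joining two legs, provided other legs remain. We can
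insert $y\bar y$ after a letter $x$ by attaching the vertex $\bar xxy\bar y$ to
that leg. And we can insert $r=yr'\in R$ by first inserting $y\bar y$ and then
attaching the vertex $r$ to the leg $\bar y$.

Let $w=w'z$ be trivial, where $z$ is a letter. Then $w'=\bar z$ in $\Gamma_R$.
As $R$ is closed under inversion, the three moves lead from $\bar z$ to $w'$,
and so from $\bar zz$ to $w$. Finally, $\bar zz$ is the boundary word of a
tadpole made from the vertex $\bar zzy\bar y$.
\end{proof}

Next we look at subgraphs. Let $\gamma$ be a connected subgraph of a disc graph
$G$. Its legs are those half-edges at its vertices which do not belong to its
edges. Let $\hat\gamma$ be $\gamma$ together with everything that lies in its
bounded faces. This is again a disc graph, and we call it a {\em subdisc} of
$G$. Its legs are the legs of $\gamma$ in the outer face, and their number is
even and positive. If $\hat\gamma\ne\gamma$, some leg of $\gamma$ lies in a
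bounded face. Hence
\begin{equation}\label{fill}
\mbox{if $\gamma$ has at most four legs, then $\hat\gamma=\gamma$ or
$\hat\gamma$ has two legs.}
\end{equation}

Call a disc graph {\em divergent} if it has a loop and at most four legs. A tree
with $n$ vertices has $2n+2$ legs. So the only disc graphs with at most four
legs which are not divergent are the single vertices.

\begin{lemma}\label{min}
A divergent disc graph $G$ without divergent proper subdiscs is either the
one-vertex tadpole or a primitive graph with four legs.
\end{lemma}
\begin{proof}
Suppose $G$ has two legs. Cut an edge which separates the outer face from a
bounded face. The result is a proper subdisc with four legs, hence a single
vertex.

Suppose $G$ has four legs. It has no connected subgraph $\gamma$ with two legs,
since $\hat\gamma$ would be a divergent proper subdisc. Cutting a bridge would
give two parts with six legs in total, one of them with two legs. So $G$ is 1PI.
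If a connected subgraph $\gamma$ has a loop and four legs, then $\hat\gamma$ is
divergent, so $\hat\gamma=G$. By (\ref{fill}), $\gamma=G$.
\end{proof}

\section{The Hopf Algebra}
We have to show that the terms of (\ref{Zw}) do not cancel. The counterterm of
the tadpole is a nonzero multiple of $m^2/\epsilon$. A primitive graph with four
legs and $|G|$ loops has
\begin{equation}\label{per}
Z(G)=-\frac{1}{(4\pi)^{2|G|}\,|G|\,\epsilon}
\int_{\alpha_e>0}\frac{\delta(1-\sum\alpha_e)\prod d\alpha_e}{\Psi_G(\alpha)^2}.
\end{equation}
The integral converges \cite{Wein,BEK}. It is positive, because the Kirchhoff
polynomial $\Psi_G$ has positive coefficients.

\begin{lemma}\label{finite}
The theory (\ref{L}) is finite if and only if it has no divergent disc graph. In
that case the Feynman integrals of all disc graphs converge.
\end{lemma}
\begin{proof}
If there is no divergent disc graph, the sums (\ref{Zw}) are empty. Moreover no
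disc graph has a divergent subgraph $\gamma$, as $\hat\gamma$ would be
divergent. Weinberg's theorem \cite{Wein} then gives convergence.

Otherwise take a divergent disc graph with the least number of internal edges.
All disc graphs with the same boundary word $w$ and the same number of vertices
have this number of edges, so Lemma~\ref{min} applies to each of them. They are
all tadpoles or all primitive four-leg graphs. Thus they contribute to $Z_w$
with the same sign.
\end{proof}

Graphs with subdivergences have counterterms of either sign, but their leading
poles can be controlled. Consider the 1PI scalar graphs with four legs which
contain no subgraph with two legs. This class is closed under taking divergent
subgraphs and quotients, so it generates a Hopf algebra \cite{K,CK}. On it, write
$Z=\sum_kz_k\epsilon^{-k}$. The counterterms do not depend on the unit of mass,
and this gives 't~Hooft's relations \cite{tH1}. In the form proved by Connes and
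Kreimer \cite{CK} they hold graph by graph:
\begin{equation}\label{rg}
|G|\,z_{k+1}(G)=\sum_\gamma|\gamma|\,z_1(\gamma)\,z_k(G/\gamma),\qquad k\ge1.
\end{equation}
The sum is over the proper connected divergent 1PI subgraphs.

Let $\ell(G)$ be the largest number of steps in which $G$ can be shrunk to a
point, when each step contracts a primitive subgraph. It is the length of the
longest word which $G$ provides in the sense of \cite{K}. We have
$\ell(\gamma)+\ell(G/\gamma)\le\ell(G)$, and $\ell=1$ exactly for primitive
graphs. We claim that
\begin{equation}\label{lead}
z_k(G)=0\quad\mbox{for }k>\ell(G),\qquad(-1)^{\ell(G)}z_{\ell(G)}(G)>0.
\end{equation}
For primitive graphs this is (\ref{per}). Otherwise use induction on $|G|$, and
let $k+1\ge\ell(G)$ in (\ref{rg}). A nonzero term needs $\ell(G/\gamma)\ge k$.
This forces $k+1=\ell(G)$, $\ell(G/\gamma)=k$ and $\ell(\gamma)=1$. All such
terms have the sign $(-1)^{\ell(G)}$, and by the definition of $\ell$ there is
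at least one. This proves (\ref{lead}).

We can now say which counterterms a real theory needs.

\begin{theorem}\label{crit}
Let $R$ be real.
\begin{enumerate}
\item[(a)] The theory is renormalizable if and only if every word of length two
or four which is trivial in $\Gamma_R$ is of the form $x\bar x$ or lies in $R$.
\item[(b)] Assume that different letters are different in $\Gamma_R$, and let
$w\notin R$ have length four. Then $Z_w\ne0$ if and only if $w=1$ in $\Gamma_R$.
The lowest order of $Z_w$ in the couplings is then the least number of vertices
of a disc graph with boundary word $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{vk}, $Z_w=0$ unless $w$ is trivial. This gives one direction of
both statements.

(a) Call a disc graph bad if it has at most four legs and its boundary word is
neither of the form $x\bar x$ nor in $R$. A bad graph is divergent. If the
condition fails, bad graphs exist by Lemma~\ref{vk}. Let $G$ be one with the
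least number of internal edges. A divergent proper subdisc of $G$ would have
fewer edges, so it would not be bad. We could then replace it by a line or by a
vertex and obtain a smaller bad graph. Therefore Lemma~\ref{min} applies to $G$.
It also applies to every disc graph with the same boundary word $w$ and the same
number of vertices. These graphs contribute with the same sign, so $Z_w\ne0$.

(b) Let $w$ be trivial. Consider the disc graphs with boundary word $w$ and the
least number $n$ of vertices. They have loops, since $w\notin R$. They contain
no connected subgraph $\gamma$ with two legs. Indeed, by our assumption the
boundary word of $\hat\gamma$ would be $x\bar x$, and $\hat\gamma$ could be
replaced by a line. So these graphs are 1PI, and (\ref{lead}) applies to them.
Let $\ell$ be the largest value of $\ell(G)$ among them. At order $n$, the
coefficient of $\epsilon^{-\ell}$ in $Z_w$ is a nonempty sum of monomials in the
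couplings whose coefficients all have the sign $(-1)^{n+\ell}$.
\end{proof}

\section{A Toy Model}
Before we return to four dimensions, we study a model with finitely many fields.

\subsection{Nested divergences}
Let $\phi$ be a multiplet of scalar fields on ${\bf C}={\bf R}^2$, with
\begin{equation}\label{L2}
{\cal L}=\frac1{8\pi}(\partial\phi)^2+\sum_ig_i:e^{{\rm i}\alpha_i\cdot\phi}:.
\end{equation}
The sum is finite and the $\alpha_i$ are complex vectors. Any complex symmetric
matrix can be written as $G_{ij}=\alpha_i\cdot\alpha_j$, and we specify the model
by this matrix. A product of vertices at points $z_a$ equals its normal ordered
form times the distribution
\begin{equation}
T=\prod_{a<b}|z_a-z_b|^{2G_{ab}},
\end{equation}
where $G_{ab}$ is the entry given by the types of $a$ and $b$. We test $T$
against smooth functions of compact support, so there is no infrared problem. We
regularize analytically \cite{Speer} by $G_{ab}\to G_{ab}+\epsilon$, and subtract
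poles minimally. As in dimensional regularization, a power divergence which
produces no pole needs no counterterm.

For a set $S$ of at least two points put
\begin{equation}
\omega(S)=|S|-1+\sum_{a<b\ {\rm in}\ S}G_{ab}.
\end{equation}
Call $S$ {\em resonant} if $2\omega(S)\in\{0,-1,-2,\ldots\}$. Such resonances are
familiar from string theory \cite{KS}.

We recall the analytic structure of $T$, regarding all $G_{ab}$ as independent.
The real blow-up of all diagonals \cite{FM,AS} is a manifold with corners. It has
one boundary face for each $S$, and faces meet when their sets are nested or
disjoint. In local coordinates the integrand is
$\prod_S\rho_S^{2\omega(S)-1}d\rho_S$ times a smooth factor which is entire in
the $G_{ab}$. Taylor expansion in the $\rho_S$ gives the following standard
facts.
\begin{enumerate}
\item[(i)] $T$ is meromorphic in the exponents. It has at most simple poles along
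the hyperplanes on which a set is resonant.
\item[(ii)] Let $S$ be the set of all points. The residue along $\omega(S)=0$ is
$P\,\delta$, where $\delta$ denotes integration over the small diagonal. The
period $P$ is meromorphic on this hyperplane, and holomorphic where no proper
subset is resonant. For two points, $P=\pi$.
\item[(iii)] Suppose that at given exponents all resonant sets have $\omega=0$
and contain a common point. Nearby, $T$ is a sum of terms $h/\prod\omega(S)$,
with $h$ holomorphic and $S$ running through a chain of resonant sets. For a
maximal chain which ends with the set of all points, the value of $h$ at the
given exponents is $\delta$ times the product of the periods of the first set
and of the successive quotients.
\end{enumerate}
The chains in (iii) are the strictly nested words of \cite{K}.

\subsection{Diophantine equations}
By Matiyasevich's theorem \cite{Mat}, it is undecidable whether a system of
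integer polynomials $Q_1,\ldots,Q_p$ has a common zero in ${\bf N}^k$, where
$0\in{\bf N}$. By introducing new variables for products we may assume that all
degrees are at most two. We also add a variable, so that $n_k$ does not occur in
the system. With parameters $t_j$, write
\begin{equation}
Q_t(n)=\sum_jt_jQ_j(n)=c+\sum_ib_in_i+\sum_ia_{ii}\binom{n_i}2
+\sum_{i<l}a_{il}n_in_l .
\end{equation}
The coefficients are linear in $t$. We take $k+2$ vertex types $o,e,1,\ldots,k$,
further parameters $u,v,\tau_1,\ldots,\tau_k$, and
\begin{equation}\label{G}
\begin{array}{lll}
G_{oo}=u,&G_{oe}=-1+c,&G_{oi}=-1+\tau_i,\\
G_{ee}=v,&G_{ei}=b_i-\tau_i,&G_{il}=a_{il}.
\end{array}
\end{equation}

\begin{theorem}\label{toy}
If the system has no solution in ${\bf N}^k$, the model (\ref{L2}), (\ref{G})
needs no counterterm for almost all real $(u,v,\tau,t)$. If it has a solution,
the model needs infinitely many linearly independent counterterms for almost all
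real $(u,v,\tau,t)$. No algorithm decides between the two cases.
\end{theorem}
\begin{proof}
Each $\omega(S)$ is an affine function of the parameters. Let $m\in{\bf N}^k$
count the points of types $1,\ldots,k$ in $S$. There are four cases.
\begin{itemize}
\item If $S$ has two or more points of type $o$, or two or more of type $e$, then
$\omega(S)$ depends on $u$ or $v$.
\item If $S$ has no point of type $o$, the constant term of $\omega(S)$ is
$|S|-1>0$.
\item If $S$ has one point of type $o$ and none of type $e$, then $m\ne0$, and
$\omega(S)$ is $\tau\cdot m$ plus a linear function of $t$.
\item If $S$ has one point of type $o$ and one of type $e$, then
$\omega(S)=Q_t(m)$.
\end{itemize}
Outside countably many hyperplanes in parameter space, the resonant sets are
therefore exactly the sets of the last kind for which $m$ solves the system. If
there is no solution, (i) shows that there are no poles.

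Now let $n$ be a solution which is minimal for the componentwise order. Then
$n_k=0$. Let $S_0$ be the corresponding set of points. No proper subset of $S_0$
is resonant for all parameters, so the period $P$ of $S_0$ restricts to a
meromorphic function of $(\tau,t)$. We show that this function is not identically
zero.

At $\tau=t=0$ the resonant subsets of $S_0$ are those which contain the point
$o$. All of them have $\omega=0$. A maximal chain corresponds to an ordering of
the points other than $o$. By (iii), the leading term of $P$ under the scaling
$(\tau,t)\to0$ is $\pi^{|S_0|-1}F$, where
\begin{equation}
F=\sum_{\rm orderings}\ \prod_{S\ne S_0}\frac1{\omega(S)}
\end{equation}
and the product is over the chain of the ordering. It is enough to prove
$F\ne0$. Sort the orderings by the multiplicities $m\le n$ of the points which
precede $e$. Then
\begin{equation}
F=\sum_{m\le n}A_m(\tau,t)\,B_m(t).
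\end{equation}
Here $A_m$ is the sum, over the orderings of a fixed set with multiplicities $m$,
of the product of the factors which arise before $e$ is added. The other factors
do not involve $\tau$. They are collected in $B_m$, and $B_n=1$. The identity
\begin{equation}
\sum_{\sigma\in{\mathfrak S}_s}
\frac1{x_{\sigma1}(x_{\sigma1}+x_{\sigma2})\cdots
(x_{\sigma1}+\cdots+x_{\sigma s})}=\frac1{x_1\cdots x_s}
\end{equation}
shows that $A_m$ has the leading term $\prod_i\tau_i^{-m_i}$ when $\tau$ is
scaled to infinity. These monomials are distinct, so the $A_m$ are linearly
independent over the rational functions of $t$. Since $B_n=1$, we get $F\ne0$.
Hence $P\ne0$ for almost all parameters. We fix such parameters, outside the
hyperplanes excluded above.

Let $S_j$ be $S_0$ together with $j$ points of type $k$. Its resonant subsets are
those which contain $S_0$. With the regulator included, the numbers
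\begin{equation}
\omega_j=\omega(S_j)=\epsilon\binom{|S_j|}2
\end{equation}
are distinct and nonzero. By (iii), the leading poles of $S_j$ and of its
quotients are
\begin{equation}
T(S_j)\simeq\frac{P\,j!\,\pi^j}{\prod_{l=0}^j\omega_l}\,\delta,\qquad
T(S_j/S_i)\simeq\frac{(j-i)!\,\pi^{j-i}}{\prod_{l=i+1}^j(\omega_l-\omega_i)}\,
\delta .
\end{equation}
The counterterms are fixed by the condition that
$T(S_j)+\sum_{i=0}^j\binom ji Z(S_i)\,T(S_j/S_i)$ has no pole. Write the part of
$Z(S_i)$ of order $\epsilon^{-i-1}$ as $P\,i!\,\pi^iy_i$. Then
\begin{equation}
\frac1{\prod_{l=0}^j\omega_l}
+\sum_{i=0}^j\frac{y_i}{\prod_{l=i+1}^j(\omega_l-\omega_i)}=0
\qquad(j\ge0).
\end{equation}
Put $\omega_{-1}=0$. The partial fraction identity
$\sum_{i=-1}^j\prod_{l\ne i}(\omega_l-\omega_i)^{-1}=0$ shows that this
triangular system has the solution
\begin{equation}
y_i=\prod_{l=-1}^{i-1}\frac1{\omega_l-\omega_i}\ne0 .
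\end{equation}
So every $S_j$ has a nonzero counterterm. It multiplies the exponential with
charge $\alpha_o+\alpha_e+\sum_in_i\alpha_i+j\alpha_k$. For almost all parameters
$G_{ok}\ne0$, hence $\alpha_k\ne0$, and these exponentials are linearly
independent.

The last assertion follows, because (\ref{G}) is computed from the system.
\end{proof}

\section{Quantum Field Theories}
We return to the theories (\ref{L}). Their power counting is that of $\phi^4$
theory, and the difficulty now lies in deciding which graphs exist. We fix a
finitely presented group $\Gamma_0$ with unsolvable word problem
\cite{Nov,Boone}. We write $\Sigma$ for the set of its generators and their
inverses.

\subsection{Real actions}
\begin{theorem}\label{ren}
No algorithm decides, given $\cX$ and a real set $R$, whether the theory
(\ref{L}) is renormalizable.
\end{theorem}
\begin{proof}
We include the words $ss^{-1}$, $s\in\Sigma$, among the relators of $\Gamma_0$.
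Let $w$ be a word in $\Sigma$. Let ${\cal P}$ consist of the elements of $\Sigma$
and of all prefixes of $w$ and of the relators, including the empty word. Let
$\cX_0$ have two letters $[p]$ and $\overline{[p]}$ for each $p\in{\cal P}$, and
write $e=[\emptyset]$. Let $R_0$ consist of the words
\begin{equation}\label{R0}
[p]\,\bar e\,[s]\,\overline{[ps]}\quad(ps\in{\cal P},\ s\in\Sigma),
\qquad[r]\,\bar e\,e\,\bar e\quad(r\mbox{ a relator}).
\end{equation}
A {\em candidate} is a pair $(\cX,R)$ of the following kind. The set $\cX$ is a
quotient of $\cX_0$, compatible with the involution, in which $[w]\ne e$. The set
$R$ is real and contains the image of $R_0$. There are finitely many candidates,
and we can list them. We claim that $w\ne1$ in $\Gamma_0$ if and only if some
candidate is renormalizable. An algorithm for renormalizability would then solve
the word problem.

Let $w\ne1$. Map $[p]$ to $p\in\Gamma_0$ and $\overline{[p]}$ to $p^{-1}$. Let
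$\cX\subset\Gamma_0$ be the image, with inversion as the involution. Let $R$
consist of all words of length four in $\cX$ whose product in $\Gamma_0$ is $1$.
This is a candidate. A word which is trivial in $\Gamma_R$ is trivial in
$\Gamma_0$, so the candidate is renormalizable by Theorem~\ref{crit}(a).

Let $w=1$, and let $(\cX,R)$ be any candidate. By (\ref{R0}), the assignment
$s\mapsto[s]\bar e$ defines a homomorphism $\Gamma_0\to\Gamma_R$, which sends
each $p\in{\cal P}$ to $[p]\bar e$. So $[w]\bar e$ is trivial in $\Gamma_R$. As
the letters $[w]$ and $e$ differ, the candidate is not renormalizable, again by
Theorem~\ref{crit}(a).
\end{proof}

\subsection{Finite theories}
A real theory already diverges at one loop. To obtain a finite theory we must
exclude every divergent graph, including those made of fragments of a
computation or of two computations joined together. This needs a different
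construction. It starts from the ideas behind Post's correspondence problem
\cite{Post} and Mihailova's subgroup \cite{Mih}.

\begin{theorem}\label{fin}
From a word $w$ in the generators of $\Gamma_0$ one can compute a theory
(\ref{L}) which is finite if and only if $w\ne1$. Hence finiteness is
undecidable.
\end{theorem}

The proof takes the rest of this section.

\paragraph{The theory.}
We may assume that $w$ and all relators have even length. To achieve this,
replace each generator by a product of two new generators, which only adds a
free factor to $\Gamma_0$. Let $H=\Gamma_0*\langle t\rangle$. Let $C$ be the set
of symbols $\Sigma\cup\{t,t^{-1},\#\}$. Words in $C$ have values in $H$, where
$\#$ has the value $1$.

Let $\cK$ consist of the relators, their inverses, and the words $cc^{-1}$ with
$c\ne\#$. These words have even length and do not contain $\#$. Let $M\ge2$ be
their greatest length, and put
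\begin{equation}
K=M+7,\qquad q=\#\,(w\,t\,w\,t\,w\,t^{-1}t^{-1})^K\,\#.
\end{equation}
Write $q=\lambda q'$, where $\lambda$ consists of the first two symbols. A
{\em rule} is a pair of words of one of the forms
\begin{equation}
(c,c),\qquad(c\rho,c),\qquad(c,c\rho),\qquad c\in C,\ \rho\in\cK .
\end{equation}
The two words of a rule have the same value in $H$.

We now describe a finite automaton with a left and a right stack. Each
transition performs exactly two stack operations.
\begin{itemize}
\item At a state $s_0$ there is, for each $c\in C$, a loop which pushes $c$ on
both stacks.
\item One {\em central} transition leaves $s_0$. It pushes $\lambda$ on the left
stack, with the first symbol on top.
\item It is followed by a path through new states, which pops $q'$ from the
right stack, two symbols at a time. This path ends at a state $s_1$.
\item At $s_1$ there is a cycle, with its own intermediate states, for each rule.
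It pops the first word of the rule from the left stack and the second from the
right. Its first transition pops $c$ from both stacks, and each further
transition pops two symbols of $\rho$.
\end{itemize}

The letters of our theory are the states, letters $L_c$ and $R_c$ for $c\in C$,
and the bars of all these. All of them are distinct. A push of $c$ is written
$L_c$ or $R_c$, according to the stack, and a pop is written $\bar L_c$ or
$\bar R_c$. Consider a transition from $s$ to $s'$ with right operations
$r_1,\ldots,r_j$ and left operations $l_1,\ldots,l_k$, in this order, so that
$j+k=2$. It gives the vertex
\begin{equation}
\bar s\;r_1\cdots r_j\;s'\;l_k\cdots l_1 .
\end{equation}
These words form the set $R$.

In a disc graph, the edges labelled by states form disjoint oriented curves,
which we call {\em head lines}. Every vertex lies on exactly one of them. A head
line follows a walk in the automaton. The left operations leave it on its left
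and the right operations on its right, in their order of occurrence. Every other
internal edge joins a push to a pop of the same symbol and the same stack. We
call these {\em stack edges}. By Lemma~\ref{finite}, we have to show that a
divergent disc graph exists if and only if $w=1$.

\paragraph{The case $w=1$.}
The part of $q$ between the two symbols $\#$ is then trivial in $H$. So there are
words $q=q_0,q_1,\ldots,q_j=\#\#$, each obtained from its predecessor by
inserting or deleting a word of $\cK$ after some symbol. Each pair
$(q_i,q_{i+1})$ is a concatenation of rules. Put
\begin{equation}
U=q_0q_1\cdots q_{j-1},\qquad V=q'q_1\cdots q_j,\qquad
\mbox{so that}\quad\lambda V=U\#\#.
\end{equation}
Take one head line. Let it push $V$ on both stacks, with the first symbol on top.
Let it then pass the central transition, and pop $U$ on the left and $V$ on the
right. Join pushes to pops by nested arcs on both sides. Only the two earliest
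left pushes remain. Together with the ends of the head line they are the four
legs of a divergent disc graph.

\paragraph{The case $w\ne1$.}
Suppose that $G$ is a divergent disc graph. We will reach a contradiction.

First, $G$ has no closed head line. The interior of an innermost one would
contain no vertex, so the half-edges on its inner side would be joined among
themselves. But a closed walk in the automaton acts on both stacks, and it
consists only of pushes or only of pops. So all head lines end in legs, and there
are one or two of them.

On a head line all pushes precede all pops. Let $P$ and $Q$ be the words pushed
on the left and on the right, read from the top. Let $U$ and $V$ be the words
popped on the left and on the right. Put
\begin{equation}
A=P^{-1}U,\qquad B=Q^{-1}V\qquad\mbox{in }H.
\end{equation}
Thus $A$ is the product, along the left side of the line, of $c^{-1}$ for each
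push and $c$ for each pop. The same holds for $B$ on the right side. There are
four kinds of head lines.
\begin{enumerate}
\item[(a)] The line stays at $s_0$. Then $P=Q\ne\emptyset$ and $U=V=\emptyset$.
\item[(b)] The line only pops. Then $P=Q=\emptyset$.
\item[(c)] The line passes the central transition but does not reach $s_1$. Then
$P=\lambda Q$, $U=\emptyset$, and $\lambda V$ is a prefix of $q$.
\item[(d)] The line passes the central transition and reaches $s_1$. Then
$P=\lambda Q$, and $\lambda V=qUg$ in $H$. Here $g$ accounts for an unfinished
last rule and has length at most $M$. Consequently
\begin{equation}\label{AB}
A^{-1}B=U^{-1}qU\,g.
\end{equation}
\end{enumerate}

To use (\ref{AB}) we need a function on $H$ which is large on all conjugates of
$q$. We take a quasimorphism of the kind introduced by Rolli \cite{Rolli}. Let
$\sigma:{\bf Z}\to\{0,\pm1\}$ be the odd function with $\sigma(1)=\sigma(-2)=1$
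which vanishes outside $\{\pm1,\pm2\}$. For $h\in H$ let $f(h)$ be the sum of
$\sigma(k)$ over the syllables $t^k$ of its normal form in the free product.
When two normal forms are multiplied, inverse syllables cancel, and at most one
further pair of syllables merges. Therefore
\begin{equation}
f(h^{-1})=-f(h),\qquad|f(hh')-f(h)-f(h')|\le3 .
\end{equation}
Also $|f(h)|$ is at most the length of any word for $h$. Since $w\ne1$, we have
$f(q)=3K$. On a factor of the word $q$ we have $f\ge-2$, because only a syllable
$t^{-2}$ cut at one of the two ends can contribute negatively. For a line of kind
(d), equation (\ref{AB}) gives
\begin{equation}\label{big}
f(A^{-1}B)\ge3K-M-9=2M+12 .
\end{equation}

{\em One head line.} At most two pushes or pops are legs of $G$. There is a stack
edge, since $G$ has a loop, so the line is of kind (c) or (d). For kind (c), all
$2+|Q|$ left pushes are legs. Then $Q=\emptyset$, and there is no stack edge
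after all. So the line is of kind (d). The stack edges do not cross and enclose
no leg, so their contributions to $A$ and $B$ cancel. Hence $A^{-1}B$ has length
at most two, which contradicts (\ref{big}).

{\em Two head lines.} Their ends are the four legs of $G$. The lines cut the disc
into three regions. As $G$ is connected, some stack edge in the middle region
joins the two lines. This region therefore lies on the right of both lines or on
the left of both. In each region all pushes and pops are paired by non-crossing
edges. We distinguish the lines by the indices $1$ and $2$.

Suppose the middle region lies on the right. Then $B_1B_2=1$, so
$f(B_1)+f(B_2)=0$. The outer regions give $P=U$ as words for each line, which
excludes the kinds (a) and (c). A line of kind (b) has $U=\emptyset$. Its word
$V$ is then a factor of $q$ or of a word of $\cK$, so $f(B)\ge-M$. A line of kind
(d) has $A=1$, so $f(B)\ge2M+12$ by (\ref{big}). At least one line contains a
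push and is of kind (d). Thus $f(B_1)+f(B_2)>0$, a contradiction.

Suppose the middle region lies on the left. Then $f(A_1)+f(A_2)=0$, and $Q=V$ as
words for each line, which excludes kind (a). A line of kind (b) has
$V=\emptyset$. Its word $U$ is then a factor of a word of $\cK$, so $f(A)\le M$.
For a line of kind (c), $P=\lambda V$ is a prefix of $q$, so
$f(A)=-f(P)\le2$. A line of kind (d) has $B=1$, so $f(A)\le-2M-12$. As the sum is
zero, neither line is of kind (d). One of the lines contains a push, so it is of
kind (c) and pushes $\#$ on the left. But neither line pops $\#$ on the left.
This contradiction completes the proof of Theorem~\ref{fin}.\hfill$\Box$

\section{Final Remarks}
The Hopf algebra computes the counterterm of any given graph. We have seen that
there is no corresponding procedure for a whole theory. By Lemma~\ref{min} and
Theorem~\ref{fin}, one cannot even decide whether a theory has a primitive disc
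graph at all.

We add a few comments.
\begin{itemize}
\item The loop order at which finiteness or renormalizability of (\ref{L}) first
fails has no computable bound in terms of the number of fields. With such a
bound, both properties could be decided by listing disc graphs.

\item The failure of either property is always certified by one disc graph. Take
any sound, recursively axiomatized system of mathematics. If it proved the
finiteness of every finite theory (\ref{L}), we could search for a proof and for
a divergent graph at the same time, and so decide finiteness. Hence some finite
theory is not provably finite in that system. In the same way, some real
renormalizable theory is not provably renormalizable.

\item Sufficient conditions remain available. Draw an arrow $\bar x\to y$
whenever $xy$ is a cyclic factor of a word of $R$. A bounded face with $k$
corners gives a closed walk of length $k$ along these arrows. Suppose there is no
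closed walk with $k\le3$. A disc graph with $n$ vertices and $E$ legs has
$n-E/2+1$ bounded faces. They use at least four corners each, which leaves at
most $2E-4$ corners outside. A graph with a loop has more than $E$ outer corners.
So $E>4$, and the theory is finite by Lemma~\ref{finite}. This is the counting
argument of small cancellation theory \cite{LS}. The case
$R=\{xy\bar x\bar y\}$ is the fishnet theory \cite{GK}.

\item Knots supply further examples. Take a reduced prime alternating knot
diagram and colour its regions like a chessboard. Assign a complex matrix field
to each region. At a crossing with regions $a,b,c,d$ in counterclockwise order,
$a$ black, choose either the Dehn relator $a\bar bc\bar d$ or its inverse as a
vertex. Up to their directions, the arrows form two copies of the dual graph of
the diagram. This graph is bipartite and has no multiple edges, as in Weinbaum's
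solution of the word problem for these knots \cite{Wb}. So each of these theories
is finite.

\item Non-planar graphs in general respect only the abelianization of $\Gamma_R$,
whose word problem is solvable. This is why Section~5 needs the planar limit.
Whether finiteness is decidable for polynomial Lagrangians with derivative
couplings and finitely many fields remains open.
\end{itemize}

\end{document}
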